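\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}

\title{\Large $R(K_6-P_3,\,K_6-P_3)\leq 46$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the best known bound $R(5,5)\leq 46$ by showing that $K_5$ can be replaced by any graph obtained from $K_6$ by deleting two edges. We also determine the exact value $R(K_5-P_3,K_6-P_3)=25$.
\end{abstract}

\maketitle

\section{Introduction}
For graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $n$ for which every red-blue colouring of the edges of $K_n$ has a red copy of $G$ or a blue copy of $H$. We abbreviate $R(K_s,K_t)$ to $R(s,t)$. Deleting two edges from $K_n$ gives $K_n-P_3$ if the edges meet and $K_n-2K_2$ if they do not.

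\begin{theorem}\label{t:main}
We have
\[
R(K_6-P_3,K_6-P_3)\leq 46\quad\text{and}\quad R(K_6-2K_2,K_6-2K_2)\leq 46.
\]
Hence $R(H,H)\leq 46$ for every graph $H$ on six vertices other than $K_6$ and $K_6-e$.
\end{theorem}

Exoo \cite{Ex89} showed that $R(5,5)\geq 43$. McKay and Radziszowski \cite{McRa97} proved the upper bound $49$, which Angeltveit and McKay reduced first to $48$ \cite{AM48} and then to the current record of $46$ \cite{AM46}. The graph $K_6-P_3$ consists of a $K_5$ and a sixth vertex joined to three of its vertices, so Theorem~\ref{t:main} contains all of these upper bounds. It finds a larger monochromatic graph in the same $46$ vertices. It does not lower the number $46$, and the theorem of \cite{AM46} is one of our inputs.

The closest earlier result is due to Burr, Erd\H os, Faudree and Schelp \cite{BEFS}. Their theorem shows that a sixth vertex of degree two can be attached to $K_5$ without changing the diagonal Ramsey number, but it does not cover degree three. Off the diagonal, Boza \cite{Boza} and Calvert, Schuster and Radziszowski \cite{CSR} extended $R(4,5)=25$ to $R(K_5-P_3,K_5)=25$, and in \cite{CSR} a vertex of degree two is attached to the $K_5$ as well. We raise this degree to three in Theorem~\ref{t:25}. Further bounds for complete graphs with a star removed are given in \cite{CMR}.

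Since $R(6,6)\geq 102$ (see \cite{survey}), the only graph $H$ on six vertices for which we cannot decide whether $R(H,H)\leq 46$ is $K_6-e$.

Some of the results that we quote were obtained by computer. The new arguments can all be checked by hand.

\section{Outline of the proof of Theorem \ref{t:main}}
As in \cite{AM48}, we write $\cR(s,t,n)$ for the class of $n$-vertex graphs having no $K_s$ and no independent set of size $t$. We rely on the following known results.
\begin{enumerate}
\item[(F1)] $R(5,5)\leq 46$ \cite{AM46}.
\item[(F2)] $R(4,5)=25$ \cite{McRa95} and $R(K_5-P_3,K_5)=25$ \cite{Boza,CSR}.
\item[(F3)] A graph in $\cR(4,5,24)$ has at least $118$ edges if its maximum degree is at least $12$, and at least $119$ edges if its maximum degree is at least $13$ \cite[Table 1]{AM48}.
\item[(F4)] $R(3,3)=6$, $R(3,4)=9$ and $R(3,5)=14$ \cite{GG}. The only graph in $\cR(3,3,5)$ is the $5$-cycle.
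\item[(F5)] For $k=4,\ldots,12$, a graph on $k$ vertices with no $4$-cycle has at most $4,6,7,9,11,13,16,18,21$ edges, respectively \cite{CFS}.
\item[(F6)] A graph on $l\geq 4$ vertices with no $K_4-e$ has at most $l^2/4$ edges \cite{Dirac}.
\end{enumerate}

Most of our work goes into bounding the degrees in a counterexample to the first inequality of Theorem~\ref{t:main}. The bound comes from an exact Ramsey number.

\begin{theorem}\label{t:25}
$R(K_4,K_6-P_3)=R(K_5-P_3,K_6-P_3)=25$.
\end{theorem}

No further edge can be added to $K_6-P_3$ here, because $R(K_4,K_6-e)\geq 30$ (see \cite{survey}).

We have $25=R(4,5)\leq R(K_4,K_6-P_3)\leq R(K_5-P_3,K_6-P_3)$. So suppose, for a contradiction, that $G$ is a graph on $25$ vertices with no $K_5-P_3$, whose complement has no $K_6-P_3$. These two conditions say the following.
\begin{enumerate}
\item[(P1)] Each vertex outside a $4$-clique has at most one neighbour in it.
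\item[(P2)] Each vertex outside an independent $5$-set has at least three neighbours in it. In particular, there is no independent $6$-set.
\end{enumerate}
The proof has four steps.

\medskip\noindent
\textbf{Step 1:} We show that $G$ has no $4$-clique and exactly one independent $5$-set $I$.

\medskip\noindent
\textbf{Step 2:} Removing a vertex of $I$ now leaves a graph in $\cR(4,5,24)$. We use (F3) to show that each vertex outside $I$ has exactly three neighbours in $I$.

\medskip\noindent
\textbf{Step 3:} We show that the remaining case would give a Steiner triple system on five points. There is no such system, so Theorem~\ref{t:25} follows.

\medskip\noindent
\textbf{Step 4:} We prove $R(K_6-2K_2,K_6-2K_2)\leq 46$ by a separate counting argument.

\begin{lemma}
Steps 1--4 imply Theorem~\ref{t:main}.
\end{lemma}
\begin{proof}
In view of Step 4, only $K_6-P_3$ needs attention. Let $F$ be a graph on $46$ vertices such that neither $F$ nor its complement contains $K_6-P_3$. By (F1) and symmetry, we may assume that $F$ has an independent $5$-set $I$. Each of the other $41$ vertices has at least three neighbours in $I$, so at least $123$ edges meet $I$. Some $v\in I$ therefore has at least $25$ neighbours. By Theorem~\ref{t:25} there is a copy of $K_5-P_3$ among them, and adding $v$ gives a copy of $K_6-P_3$ in $F$, a contradiction.
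\end{proof}

\section{Step 1: The independent $5$-sets of $G$}
By (F2), $G$ has an independent $5$-set. Let $I=\{q_1,\ldots,q_5\}$ be an arbitrary one, and let $W$ be the set of the other $20$ vertices.

\begin{lemma}\label{l:K4}
$G$ has no $4$-clique.
\end{lemma}
\begin{proof}
Let $X$ be a $4$-clique. By (P1) there are at most five edges between $X$ and $I\setminus X$. On the other hand, $X$ has at least three vertices outside $I$, and by (P2) each of them has at least two neighbours in $I\setminus X$.
\end{proof}

\begin{lemma}\label{l:tf}
Let $T$ be a set of vertices of $G$ containing no triangle.
\begin{enumerate}
\item[(a)] If $|T|\geq 11$, then $T$ contains no independent $5$-set. Consequently $|T|\leq 13$ and $G[T]$ has maximum degree at most $4$.
\item[(b)] If some vertex $v\notin T$ has no neighbour in $T$, then $|T|\leq 8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $J\subseteq T$ is an independent $5$-set. By (P2), any two vertices of $T\setminus J$ have a common neighbour in $J$. Hence $T\setminus J$ is independent and $|T|\leq 10$. This proves (a).

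For (b), suppose $|T|\geq 9$ and choose an independent $4$-set $X\subseteq T$. Applying (P2) to $X\cup\{v\}$, we see that any two vertices of $T\setminus X$ have a common neighbour in $X$. Then $(T\setminus X)\cup\{v\}$ is an independent set of size at least $6$, contrary to (P2).
\end{proof}

For $x\in W$, let $p(x)$ be the set of indices $j$ such that $x$ is not adjacent to $q_j$. By (P2), $|p(x)|\leq 2$. Put
\[
A_j=\{x\in W: j\notin p(x)\},\qquad B_j=\{x\in W: j\in p(x)\},
\]
so that $A_j$ is the neighbourhood of $q_j$. Let $a_j(x)$, $b_j(x)$ and $d(x)$ be the numbers of neighbours of $x$ in $A_j$, $B_j$ and $W$. Thus $d(x)=a_j(x)+b_j(x)$ for each $j$.

Lemma~\ref{l:K4} gives
\begin{equation}\label{e:cover}
p(x)\cup p(y)\cup p(z)=\{1,\ldots,5\}\quad\text{for every triangle $xyz$ in $W$.}
\end{equation}
In particular $A_j$ contains no triangle. The same is true of $B_j$, because three sets of size at most two with a common element cover at most four indices. Lemma~\ref{l:tf} now shows that $(|A_j|,|B_j|)$ is $(12,8)$ or $(13,7)$, and that
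\begin{equation}\label{e:a}
a_j(x)\leq 4\ \text{ for } x\in A_j,\qquad a_j(x)\geq |A_j|-8\geq 4\ \text{ for } x\in B_j.
\end{equation}

Each $x\in W$ has at most eight non-neighbours in each $A_j\setminus\{x\}$, by Lemma~\ref{l:tf}(b), and each vertex of $W$ lies in at least three of the sets $A_j$. Hence $3(19-d(x))\leq 40$, which gives
\begin{equation}\label{e:d6}
d(x)\geq 6.
\end{equation}
As there is no independent $6$-set, $x$ lies in a triangle in $W$, and so $p(x)\neq\emptyset$ by \eqref{e:cover}. Since $I$ was arbitrary, we have proved two more properties of $G$.
\begin{enumerate}
\item[(P3)] Every vertex that lies in an independent $5$-set has degree at least $12$.
\item[(P4)] No vertex is adjacent to all the vertices of an independent $5$-set.
\end{enumerate}

Call $x\in W$ \emph{ordinary} if $|p(x)|=2$ and \emph{special} if $|p(x)|=1$. Let $\sigma(x)$ be the number of special neighbours of $x$, and put
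\[
u(x)=\sum_{j\notin p(x)}\bigl(4-a_j(x)\bigr)\geq 0.
\]
A neighbour $y\in W$ of $x$ contributes
\[
5-|p(x)\cup p(y)|-|p(x)\cap p(y)|=5-|p(x)|-|p(y)|
\]
to $\sum_{j\notin p(x)}a_j(x)-\sum_{j\in p(x)}b_j(x)$. Summing over $y$, we obtain
\begin{align}
d(x)+b_i(x)+b_j(x)+\sigma(x)+u(x)&=12&&\text{if $p(x)=\{i,j\}$, $i\neq j$,}\label{e:ord}\\
2d(x)+b_i(x)+\sigma(x)+u(x)&=16&&\text{if $p(x)=\{i\}$.}\label{e:spec}
\end{align}

\begin{lemma}\label{l:spec}
If $p(x)=\{i\}$, then $b_i(x)\leq 2$ and $d(x)\leq 7$.
\end{lemma}
\begin{proof}
By \eqref{e:a} we have $d(x)\geq b_i(x)+4$, so \eqref{e:spec} gives $3b_i(x)\leq 8$. Now take $j\neq i$. By \eqref{e:cover}, the neighbours of $x$ in $B_j$ are pairwise non-adjacent. With $q_j$ they form an independent set of neighbours of $x$, so $b_j(x)\leq 3$ by (P4). Hence $d(x)=a_j(x)+b_j(x)\leq 7$.
\end{proof}

\begin{lemma}\label{l:unique}
$I$ is the only independent $5$-set of $G$.
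\end{lemma}
\begin{proof}
Let $J$ be another one and put $X=J\cap W$. By (P2), $|I\cap J|\leq 2$. Special vertices have degree at most $11$ in $G$ by Lemma~\ref{l:spec}, so (P3) shows that each $x\in X$ is ordinary and has $d(x)\geq 9$. By \eqref{e:ord},
\begin{equation}\label{e:three}
b_i(x)+b_j(x)+\sigma(x)\leq 3\qquad\text{for $x\in X$ with $p(x)=\{i,j\}$.}
\end{equation}

Suppose first that $|I\cap J|=2$, say $I\cap J=\{q_1,q_2\}$. Then $|X|=3$ and $X\subseteq B_1\cap B_2$. The set $B_1\setminus X$ has at least four vertices, each with at least two neighbours in $X$ by (P2), and the same holds for $B_2\setminus X$. Thus $\sum_{x\in X}(b_1(x)+b_2(x))\geq 16$, contrary to \eqref{e:three}. As $I$ and $J$ were arbitrary, no two independent $5$-sets of $G$ share exactly two vertices.

Suppose next that $|I\cap J|=1$, say $I\cap J=\{q_1\}$. Then $|X|=4$ and $X\subseteq B_1$. The set $B_1\setminus X$ has at least three vertices, each with at least three neighbours in $X$. So some $x\in X$ has $b_1(x)\geq 3$. Writing $p(x)=\{1,j\}$, we get $b_j(x)=0$ from \eqref{e:three}. The triangle-free set $B_j\setminus\{x\}$ has at least six vertices, so it contains an independent $3$-set $T$, and $T\cup\{x,q_j\}$ is independent. By (P2), every remaining vertex of $B_j$ is adjacent to all of $T$. Any three of these remaining vertices therefore form an independent set $T'$. But then $T\cup\{x,q_j\}$ and $T'\cup\{x,q_j\}$ are independent $5$-sets sharing exactly two vertices, which we have excluded. So no independent $5$-set meets $I$ in exactly one vertex. In other words, no $B_j$ contains an independent $4$-set.

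Finally suppose that $J\subseteq W$. By (P2) we have $|J\cap B_j|\leq 2$ for each $j$, and equality holds because the five vertices of $J$ are ordinary. Let $J\cap B_j=\{x,y\}$. The other vertices of $B_j$ that are adjacent to neither $x$ nor $y$ form a clique, so there are at most two of them. Hence
\[
b_j(x)+b_j(y)\geq |B_j|-4\geq 3.
\]
Sum this over $j$ and compare with the sum of \eqref{e:three} over $J$. It follows that $|B_j|=7$ for every $j$, and that no vertex of $J$ has a special neighbour. However, $\sum_j|B_j|=35<40$ means that there is a special vertex. It lies outside $J$, so it has a neighbour in $J$ by (P2), a contradiction.
\end{proof}

\section{The structure of the sets $A_j$ and $B_j$}
By Lemmas~\ref{l:K4} and~\ref{l:unique}, for each $j$ we have
\[
G[A_j]\in\cR(3,5,|A_j|),\quad G[B_j]\in\cR(3,4,|B_j|),\quad G-q_j\in\cR(4,5,24).
\]
We need a few standard properties of the first two classes. The proofs are short, so we include them.

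\begin{lemma}\label{l:small}\leavevmode
\begin{enumerate}
\item[(a)] Every graph in $\cR(3,5,13)$ is $4$-regular.
\item[(b)] Every graph in $\cR(3,4,7)$ has at least $6$ edges.
\item[(c)] In a graph $B\in\cR(3,4,8)$ all degrees are $2$ or $3$, and no two vertices of degree $2$ have a common neighbour. Thus at least four vertices have degree $3$, and $B$ has at least $10$ edges.
\item[(d)] If exactly four vertices of $B\in\cR(3,4,8)$ have degree $3$, then $B$ is the union of a cycle $z_1z_2z_3z_4$ and two paths $z_1y_1y_3z_3$ and $z_2y_2y_4z_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a graph in $\cR(3,t,n)$, the neighbours of a vertex are independent and its non-neighbours contain no independent $(t-1)$-set. With (F4), this gives (a) and the degrees in (c). In (b), either all degrees are at least $2$, or some vertex has degree $1$ and its non-neighbours form a $5$-cycle. There are at least $6$ edges in both cases.

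In (c), two vertices of degree $2$ with a common neighbour would be non-adjacent and would have three common non-neighbours. Two of those three are non-adjacent, which gives an independent $4$-set. So the vertices of degree $2$ have disjoint neighbourhoods, and there are at most four of them.

In (d) there are $10$ edges. The non-neighbours of a vertex $y$ of degree $2$ form a $5$-cycle, so the degrees of the two neighbours of $y$ add up to $5$. Hence the vertices of degree $2$ span two disjoint edges, and by (c) they are matched to the vertices of degree $3$. The latter therefore span a $4$-cycle. The $5$-cycle of non-neighbours of $y$ consists of three vertices of this $4$-cycle and two adjacent vertices of degree $2$, so those two vertices are attached to opposite vertices of the $4$-cycle.
\end{proof}

We call the four edges $y_iz_i$ in (d) the \emph{spokes} of $B$. Inspection of this graph shows the following.
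\begin{enumerate}
\item[(S1)] Any two spokes are joined by an edge.
\item[(S2)] Each edge of the cycle $z_1z_2z_3z_4$ is joined by an edge to each of $y_1y_3$ and $y_2y_4$.
\end{enumerate}

\section{Step 2: Eliminating the special vertices}

\begin{lemma}\label{l:nospecial}
Every vertex of $W$ is ordinary.
\end{lemma}
\begin{proof}
Let $S$ be the set of special vertices, and suppose $s=|S|\geq 1$. Since $\sum_j|B_j|=40-s$, exactly $s$ of the sets $A_j$ have size $13$. Write $e(X)$ for the number of edges inside a set $X$.

An edge $xy$ in $W$ contributes $5-|p(x)|-|p(y)|$ to $\sum_j(e(A_j)-e(B_j))$, so
\[
e(W)+\sum_{x\in S}d(x)=\sum_j e(A_j)-\sum_j e(B_j).
\]
Here $2\sum_j e(A_j)=4(60+s)-\sum_{x\in W}u(x)$, while $\sum_j e(B_j)\geq 50-4s$ by Lemma~\ref{l:small}. Therefore
\[
e(W)\leq 70-\sum_{x\in S}h(x),\qquad\text{where } h(x)=d(x)-6+\tfrac12u(x).
\]
Choose $j$ with $|A_j|=13$. The graph $G-q_j\in\cR(4,5,24)$ has $e(W)+47+s$ edges. Its maximum degree is at least $12$, and at least $13$ if $s\geq 2$. By (F3), $e(W)\geq 70$ if $s=1$ and $e(W)\geq 72-s$ if $s\geq 2$. Thus
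\begin{equation}\label{e:h}
\sum_{x\in S}h(x)\leq\max(0,s-2).
\end{equation}
We will show that every $x\in S$ has $h(x)\geq\frac12$, and that $h(x)\geq 1$ if $s\geq 4$. This contradicts \eqref{e:h} for every $s\geq 1$.

By \eqref{e:d6} we need only consider $d(x)=6$. Say $p(x)=\{1\}$, so that \eqref{e:spec} becomes
\[
u(x)=4-b_1(x)-\sigma(x).
\]
Let $N$ be the graph induced on the six neighbours of $x$ in $W$. If $yz$ is an edge of $N$, then by \eqref{e:cover} the sets $p(y)$ and $p(z)$ are complementary $2$-subsets of $\{2,3,4,5\}$. Hence $N$ is bipartite, and any vertex of $N$ that is special or lies in $B_1$ is isolated in $N$. As $N$ has no independent $5$-set, it has at most two isolated vertices.

Suppose $|A_1|=13$. Then $b_1(x)\leq 1$ by \eqref{e:a}. If $x$ had a special neighbour $y\in A_1$, then $x$ and the four neighbours of $y$ in $A_1$ would form an independent $5$-set, contrary to Lemma~\ref{l:unique}. Hence $\sigma(x)\leq b_1(x)\leq 1$, which gives $u(x)\geq 2$ and $h(x)\geq 1$.

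Suppose instead that $|A_1|=12$. Then $b_1(x)=2$ by Lemmas~\ref{l:spec} and~\ref{l:small}(c). The two neighbours of $x$ in $B_1$ are the only isolated vertices of $N$, so no other neighbour of $x$ is special. If both of them were special, the same two lemmas would give them degree $2$ in $G[B_1]$. This is impossible by Lemma~\ref{l:small}(c), as $x$ is a common neighbour. Hence $\sigma(x)\leq 1$, which gives $u(x)\geq 1$ and $h(x)\geq\frac12$. Finally, $u(x)\geq 1$ means that $G[A_j]$ is not $4$-regular for some $j\neq 1$. Then $|A_j|=12$ by Lemma~\ref{l:small}(a), so this case can occur only when $s\leq 3$.
\end{proof}

\section{Step 3: The remaining case}
We now have $|A_j|=12$ and $|B_j|=8$ for all $j$. Let $Z_j$ and $Y_j$ be the sets of vertices of degree $3$ and $2$ in $G[B_j]$. A vertex $x\in Z_i\cap Z_j$ with $i\neq j$ would have $d(x)\geq 7$ by \eqref{e:a}, and would violate \eqref{e:ord}. So the five sets $Z_j$ are disjoint. Each has at least four elements, so each has exactly four and they partition $W$. In particular, every $G[B_j]$ is the graph described in Lemma~\ref{l:small}(d).

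If $p(x)=\{i,j\}$, it follows that $\{b_i(x),b_j(x)\}=\{2,3\}$. Then \eqref{e:a} and \eqref{e:ord} force
\begin{equation}\label{e:tight}
d(x)=7,\qquad a_k(x)=4\ \text{ for all } k\notin p(x).
\end{equation}
Hence, for every $x\in W$ and every $j$, we have $b_j(x)=2$ if $x\in Y_j$ and $b_j(x)=3$ otherwise.

For $i\neq j$ put $V_{ij}=B_i\cap B_j$. This is the disjoint union of $Z_i\cap Y_j$ and $Z_j\cap Y_i$. Counting the adjacent ordered pairs in $B_i\times B_j$ in two ways gives
\[
24-|Z_i\cap Y_j|=24-|Z_j\cap Y_i|.
\]
Let $w_{ij}=w_{ji}$ be the common size of $Z_i\cap Y_j$ and $Z_j\cap Y_i$. Then $|V_{ij}|=2w_{ij}$ and
\begin{equation}\label{e:row}
\sum_{j\neq i}w_{ij}=4\qquad\text{for each } i.
\end{equation}
The set $V_{ij}$ contains no triangle. It contains no independent $3$-set either, since adding $q_i$ and $q_j$ to such a set would contradict Lemma~\ref{l:unique}. Therefore $w_{ij}\leq 2$.

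For $x\in V_{ij}$, let $\alpha(x)$ be the number of neighbours of $x$ in $V_{ij}$. For $k\notin\{i,j\}$, let $\beta_k(x)$ be the number of its neighbours in $V_{ik}\cup V_{jk}$.

\begin{lemma}\label{l:local}
Let $\{i,j,k,l,m\}=\{1,\ldots,5\}$ and $x\in V_{ij}$. Then $\alpha(x)\geq 1$, and
\begin{gather}
2\alpha(x)+\beta_k(x)+\beta_l(x)+\beta_m(x)=5,\label{e:five}\\
\alpha(x)-1+\beta_k(x)\leq w_{lm}.\label{e:key}
\end{gather}
Moreover, if $w_{ij}=1$ then $V_{ij}$ is a spoke of both $G[B_i]$ and $G[B_j]$.
\end{lemma}
\begin{proof}
Equation \eqref{e:five} restates $b_i(x)+b_j(x)=5$. The vertex $x$ has $5-\alpha(x)$ neighbours in $B_i\cup B_j$, and they are pairwise non-adjacent by \eqref{e:cover}. So $\alpha(x)\geq 1$ by (P4). If $w_{ij}=1$, the two vertices of $V_{ij}$ are therefore adjacent, and the last assertion follows.

It also follows that an independent subset of $V_{lm}$ has at most $w_{lm}$ elements, whether $w_{lm}$ is $0$, $1$ or $2$. By \eqref{e:cover}, the neighbours of $x$ in $V_{lm}$ form such a subset. Now \eqref{e:tight} gives
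\[
4=a_k(x)\leq\alpha(x)+\beta_l(x)+\beta_m(x)+w_{lm},
\]
and together with \eqref{e:five} this is \eqref{e:key}.
\end{proof}

\begin{lemma}
$w_{ij}=1$ for all $i\neq j$.
\end{lemma}
\begin{proof}
If not, then by \eqref{e:row} we may assume $w_{12}=2$. The set $V_{12}$ consists of two vertices of $Z_1$ and two of $Y_1$. By (S1) and (S2) it does not induce a perfect matching, so some $x\in V_{12}$ has $\alpha(x)=2$. For this $x$, \eqref{e:five} and \eqref{e:key} show that $w_{34},w_{35},w_{45}$ are all positive and that one of them is $2$. Say $w_{45}=2$.

The same argument applied to $V_{45}$ shows that $w_{13}$ and $w_{23}$ are positive. By \eqref{e:row} we get $w_{13}=w_{23}=w_{34}=w_{35}=1$, and then $w_{24}+w_{25}=1$. Interchanging $4$ and $5$ if necessary, assume $w_{24}=0$. Now \eqref{e:key} gives $\beta_5(y)=0$ for both vertices $y\in V_{13}$. So $V_{13}$ and $V_{35}$ are two spokes of $G[B_3]$ with no edge between them, contrary to (S1).
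\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:25}]
Let $x_{ij}$ be the unique vertex of $Z_i\cap Y_j$. It is joined by a spoke to $x_{ji}$, and $\alpha(x_{ij})=1$. By \eqref{e:five} and \eqref{e:key}, $\beta_k(x_{ij})=1$ for each $k\notin\{i,j\}$.

Define $i\circ j$ to be the index $k$ for which $x_{ik}$ is opposite to $x_{ij}$ on the $4$-cycle $G[Z_i]$. Thus $i\circ j\notin\{i,j\}$ and $i\circ(i\circ j)=j$. By Lemma~\ref{l:small}(d), the neighbours of $x_{ij}$ in $B_i\cup B_j$ other than $x_{ji}$ are the two vertices $x_{ik}$ with $k\notin\{i,j,i\circ j\}$ and the vertex $x_{kj}$ with $k=j\circ i$. Since $\beta_{i\circ j}(x_{ij})=1$, we must have $i\circ j=j\circ i$.

Consequently, if $i\circ j=k$, then applying $\circ$ to any two of $i,j,k$ gives the third. Each of the ten pairs of indices thus lies in exactly one triple of the form $\{i,j,i\circ j\}$. This is impossible, because $10$ is not divisible by $3$. Hence $G$ does not exist.
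\end{proof}

\section{Step 4: Deleting two disjoint edges}
Note that $K_6-2K_2$ is the complete multipartite graph $K_{1,1,2,2}$. Suppose the edges of $K_{46}$ are coloured red and blue with no monochromatic $K_{1,1,2,2}$. We combine Goodman's count of triangles \cite{Goodman} with an identity for subgraphs on four vertices, in the spirit of \cite{McRa97}.

For an edge $e$, let $C_e$ be the set of vertices joined to both ends of $e$ in the colour of $e$, and let $D_e$ be the set of vertices joined to both ends in the other colour. Put
\[
k_e=|C_e|,\qquad l_e=|D_e|,\qquad z_e=k_e-l_e+1.
\]
Let $f_e$ and $g_e$ be the numbers of edges inside $C_e$ and $D_e$, respectively, whose colour differs from that of $e$.

\begin{lemma}\label{l:sums}
With sums taken over all edges of $K_{46}$,
\[
\sum_e(f_e-g_e)=0,\qquad \sum_e(k_e+3l_e-44)=0,\qquad \sum_e\Bigl(z_e-\frac{z_e^2}{45}\Bigr)\geq 0.
\]
\end{lemma}
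\begin{proof}
If $e$ and $e'$ have different colours, then $e'\subseteq C_e$ if and only if $e\subseteq D_{e'}$. This gives the first identity. A monochromatic triangle contributes $3$ to $\sum k_e$, and any other triangle contributes $1$ to $\sum l_e$. Hence $\sum(k_e+3l_e)=3\binom{46}{3}=44\binom{46}{2}$.

Write the red and blue degrees of a vertex $v$ as $\frac{45}{2}+t_v$ and $\frac{45}{2}-t_v$. For $e=vw$, the degrees of $v$ and $w$ in the colour of $e$ add up to $46+k_e-l_e$. So $z_e=t_v+t_w$ if $e$ is red, and $z_e=-(t_v+t_w)$ if $e$ is blue. It follows that $\sum_e z_e=2\sum_v t_v^2$, while $\sum_e z_e^2\leq\sum_{vw}2(t_v^2+t_w^2)=90\sum_v t_v^2$.
\end{proof}

\begin{lemma}\label{l:fg}
For every edge $e$:
\begin{enumerate}
\item[(a)] $f_e\geq 8k_e-51$ and $f_e\geq 5k_e-23$;
\item[(b)] $g_e\leq l_e+1$ if $l_e\leq 5$, and $g_e\leq 4l_e-15$ if $l_e\geq 6$.
\end{enumerate}
\end{lemma}
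\begin{proof}
Assume that $e$ is red, and drop the subscripts. There is no red $4$-cycle in $C$, since with the ends of $e$ it would form a red $K_{1,1,2,2}$. By (F5), for $k=4,\ldots,12$ the number $f$ is at least
\[
2,\ 4,\ 8,\ 12,\ 17,\ 23,\ 29,\ 37,\ 45,
\]
respectively. This proves (a) for $4\leq k\leq 12$, and it is trivial for $k\leq 3$. For $k\geq 13$, averaging over the $12$-subsets of $C$ gives $f\geq\frac{45}{66}\binom k2\geq 8k-51\geq 5k-23$.

Let $\Gamma$ be the blue graph on $D$, which has $g$ edges. It contains no $K_4-e=K_{1,1,2}$, since the ends of our red edge would complete this to a blue $K_{1,1,2,2}$. Part (b) is trivial for $l\leq 3$, and it follows from (F6) for $4\leq l\leq 10$.

For larger $l$, note that the edges of $\Gamma$ inside the neighbourhood of a vertex are pairwise disjoint. Any six neighbours of a vertex must span three such edges, as otherwise they span a red $K_6-2K_2$. Hence $\Gamma$ has maximum degree at most $6$, and the number $\tau(v)$ of triangles of $\Gamma$ at $v$ is at most $3$, with equality when $\deg_\Gamma v=6$. In particular $\Gamma$ has $t\leq l$ triangles. A vertex outside a triangle has at most one neighbour in it, so the three degrees on a triangle add up to at most $l+3$. Therefore
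\[
3(2g-5l)=\sum_v 3(\deg_\Gamma v-5)\leq\sum_v\tau(v)(\deg_\Gamma v-5)\leq(l-12)t.
\]
This gives $g\leq 5l/2$ for $l=11,12$, and $g\leq l(l+3)/6$ for $l=13,14$. For $l\geq 15$ we use $g\leq 3l$. In each case $g\leq 4l-15$.
\end{proof}

We claim that every edge $e$ satisfies
\begin{equation}\label{e:final}
f_e-g_e\geq 1+(k_e+3l_e-44)+7\Bigl(z_e-\frac{z_e^2}{45}\Bigr).
\end{equation}
The right side equals $8k_e-4l_e-36-\frac{7}{45}z_e^2$. If $l_e\geq 6$, Lemma~\ref{l:fg} gives $f_e-g_e\geq 8k_e-4l_e-36$, which suffices. If $l_e\leq 5$, it gives $f_e-g_e\geq 5k_e-l_e-24$. This exceeds the right side of \eqref{e:final} by
\[
\tfrac{7}{45}z_e^2-3z_e+15,
\]
which is positive because its discriminant is $-\frac13$.

Summing \eqref{e:final} over all edges and applying Lemma~\ref{l:sums}, we obtain $0\geq\binom{46}{2}$. This contradiction completes Step 4, and with it the proof of Theorem~\ref{t:main}.

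\end{document}
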